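\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of Schr\"odinger Potentials via Their Graphs]
{Stability of Schr\"odinger Potentials\\via Their Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nutz and Wiesel on the stability of
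Schr\"odinger potentials under weak convergence of the marginals, for
continuous nonnegative costs on Polish spaces. Once the marginals are lifted
to the graphs of the potentials, all optimal couplings have the same
continuous density. Prokhorov's theorem then provides a limit, and the
marginal constraints force that limit back onto graphs. As a by-product,
Sinkhorn's algorithm converges in total variation for such costs whenever the
transport problem has finite value.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Fix Polish spaces $\X,\Y$ and a continuous cost $c:\X\times\Y\to[0,\infty)$.
For probability measures $\mu$ on $\X$ and $\nu$ on $\Y$, with set of
couplings $\Pi(\mu,\nu)$, the entropic optimal transport problem reads
\begin{equation}\label{eq:EOT}
  \cC(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi+H(\pi|\mu\otimes\nu).
\end{equation}
Here $H(Q|P)$ equals $\int\log\frac{dQ}{dP}\,dQ$ if $Q\ll P$ and $+\infty$
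otherwise, and the regularization parameter has been absorbed into~$c$. See
\cite{Leonard,Nutz,PeyreCuturi} for the history of the problem and its role
in computation.

Write $(f\oplus g)(x,y)=f(x)+g(y)$. We say that Borel functions $f:\X\to\R$
and $g:\Y\to\R$ \emph{solve the Schr\"odinger system} for $(\mu,\nu)$ if
\begin{equation}\label{eq:SS}
  \pi:=e^{f\oplus g-c}\,(\mu\otimes\nu)\quad\mbox{belongs to}\quad\Pi(\mu,\nu).
\end{equation}
If $\cC(\mu,\nu)<\infty$, the unique minimizer $\pi_*$ of~\eqref{eq:EOT} has
this form, and the corresponding functions $f,g$ are its \emph{potentials}
(see Appendix~\ref{se:background}).

Nutz and Wiesel~\cite{NW} proved that the couplings and the potentials are
stable when $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly, assuming only an $L^1$
bound on the positive parts of the potentials $(f_n,g_n)$. The difficulty is
compactness. The measures $\mu_n$ may be mutually singular, the functions
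$f_n$ have no evident common modulus of continuity, and the exponential
in~\eqref{eq:SS} does not commute with weak limits of functions. The proof
in~\cite{NW} establishes an approximate modulus of continuity on sets of large
measure, extends the potentials off these sets, discretizes the extensions on
suitable partitions, and controls the resulting double limit. Our purpose is
to prove the same theorem without any of these constructions.

The idea is to treat the values $s=f_n(x)$ and $t=g_n(y)$ as additional
coordinates. Let $\bar\mu_n$ be the law of $(x,f_n(x))$ under~$\mu_n$, and let
$\bar\nu_n$ be the law of $(y,g_n(y))$ under~$\nu_n$. The optimal coupling
lifts to
\[
  \bar\pi_n=e^{s+t-c(x,y)}\,(\bar\mu_n\otimes\bar\nu_n)
  \in\Pi(\bar\mu_n,\bar\nu_n).
\]
The density is now a continuous function that \emph{does not depend on~$n$},
so this relation survives weak limits. In the limit, the first marginal
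constraint becomes
\[
  e^{s}\int e^{t-c(x,y)}\,\bar\nu(dy,dt)=1
  \qquad\mbox{for $\bar\mu$-a.e.\ $(x,s)$}.
\]
This equation determines $s$ as a function of~$x$, and that function is the
limiting potential. No regularity of the potentials is needed. The convergence
of the optimal values follows from the same lifting by the portmanteau theorem.

Passing to graphs and showing that the limit is again a graph is the method of
Young measures; see, e.g., \cite{Ball}. Weak convergence of graph measures as
a way to compare functions defined under different measures is also familiar
from the $TL^p$ spaces of Garc\'ia Trillos and Slep\v{c}ev~\cite{GTS}. Our
contribution is the observation that the Schr\"odinger system is closed under
this convergence and that the theorem of~\cite{NW} follows.

Apart from~\cite{NW}, two works are particularly close. Mikami~\cite{Mikami}
proved weak stability of the couplings, and convergence of localized
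potentials, on complete $\sigma$-compact metric spaces. He passes to the limit
in the product measures $e^{c}\pi_n$ with the help of compactly supported
cutoffs; our Step~\ref{st:limit} is in the same spirit. Ghosal, Nutz and
Bernton~\cite{GNB} proved weak stability of the couplings through cyclical
invariance, on spaces where Lebesgue's differentiation theorem holds.
Quantitative estimates are available under additional assumptions on the cost
or the marginals \cite{CL,CCGT,DLP,EN,GN}; our argument gives no rate. We are
not aware of an earlier proof of the full theorem other than the original one.

Section~\ref{se:main} states the theorem and an extension without
integrability assumptions, which Section~\ref{se:sink} applies to Sinkhorn's
algorithm. The proof of the theorem consists of Section~\ref{se:proof} and the
elementary Lemma~\ref{le:verify} in Appendix~\ref{se:background}; it can be
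read on its own and relies only on textbook measure theory.
Appendix~\ref{se:omitted} contains the proofs for the extension.

\section{Stability}\label{se:main}

The following is \cite[Theorem~2.1]{NW}, with a slightly stronger conclusion
in~(ii). Potentials can be shifted to $(f+a,g-a)$ for any $a\in\R$, and we
follow~\cite{NW} in fixing this constant through the mean of $\arctan(f)$.
Pushforwards are denoted by~$\#$.

\begin{theorem}\label{th:main}
Let $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly. Assume that
$\cC(\mu_n,\nu_n)<\infty$ for each $n\in\N$, and that the optimal couplings
$\pi_n$ have potentials $(f_n,g_n)$ with
\begin{equation}\label{eq:L1}
  \sup_{n}\int f_n^+\,d\mu_n<\infty,\qquad
  \sup_{n}\int g_n^+\,d\nu_n<\infty.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=6pt,topsep=6pt]
\item We have $\cC(\mu,\nu)<\infty$, and $\pi_n$ converges weakly to the
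optimal coupling $\pi_*$ of $(\mu,\nu)$.

\item Assume that $\alpha_n:=\int\arctan(f_n)\,d\mu_n$ tends to a
limit~$\alpha$, as is always the case along a subsequence. Then $(\mu,\nu)$
has a.s.\ unique potentials $(f,g)$ with $\int\arctan(f)\,d\mu=\alpha$. They
lie in $L^1(\mu)\times L^1(\nu)$ and satisfy
\begin{equation}\label{eq:graph}
  (\id,f_n)_\#\mu_n\to(\id,f)_\#\mu,\qquad
  (\id,g_n)_\#\nu_n\to(\id,g)_\#\nu\qquad\mbox{weakly}.
\end{equation}
In particular, $(f_n)_\#\mu_n\to f_\#\mu$ and $(g_n)_\#\nu_n\to g_\#\nu$.
Furthermore, for any sequence $\eps_k\downarrow0$ in $(0,1)$ there are bounded
continuous functions $F_n^k,F^k:\X\to\R$ such that
\begin{align}
  &\lim_{k\to\infty}\sup_{n}\mu_n\big(|f_n-F_n^k|\ge\eps_k\big)=0,
    \label{eq:scheme1}\\
  &F_n^k\to F^k\ \mbox{ uniformly as $n\to\infty$, for every $k$,}
    \label{eq:scheme2}\\
  &F^k\to f\ \mbox{ in $\mu$-probability as $k\to\infty$,}
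    \label{eq:scheme3}
\end{align}
and functions $G_n^k,G^k:\Y\to\R$ with the same properties relative to
$g_n,g,\nu_n,\nu$.

\item Assume that
\begin{equation}\label{eq:UI}
  \lim_{C\to\infty}\sup_n\int f_n\1_{f_n>C}\,d\mu_n=0,\qquad
  \lim_{C\to\infty}\sup_n\int g_n\1_{g_n>C}\,d\nu_n=0.
\end{equation}
Then $\cC(\mu_n,\nu_n)\to\cC(\mu,\nu)$. In the situation of~\textup{(ii)}, we
also have
\begin{equation}\label{eq:means}
  \int f_n\,d\mu_n\to\int f\,d\mu,\qquad \int g_n\,d\nu_n\to\int g\,d\nu.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rk:compare}
The statement in~\cite{NW} does not contain~\eqref{eq:graph}. It asks only
that $F_n^k,F^k$ be measurable and that~\eqref{eq:scheme2} hold along a
subsequence. The proof there produces step functions on a finite partition
that depends on $k$ but not on~$n$, and our proof can supply these as well.
Indeed, for fixed~$k$, Step~\ref{st:scheme} below uses only finitely many
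distinct bounded functions. It suffices to run that step with $\eps_k/2$ and
round the functions down to multiples of $\eps_k/2$.
\end{remark}

The compactness part of our proof uses~\eqref{eq:L1} only to see that the laws
of the potentials are tight. For a suitable normalization, this is automatic.

\begin{lemma}\label{le:tight}
Let $(\mu_n)$ and $(\nu_n)$ be tight, and let $(f_n,g_n)$ solve the
Schr\"odinger system for $(\mu_n,\nu_n)$. If $0$ is a median of $f_n$ under
$\mu_n$ for every~$n$, then the sequences $(f_n)_\#\mu_n$ and $(g_n)_\#\nu_n$
are tight.
\end{lemma}

Consequently, if the limiting problem is known to be finite, the couplings are
stable without~\eqref{eq:L1}.

\begin{corollary}\label{co:TV}
Let $\cC(\mu,\nu)<\infty$, and let $(f_n,g_n)$ solve the Schr\"odinger system
for $(\mu_n,\nu_n)$, with associated coupling~$\pi_n$. If $\mu_n\to\mu$ and
$\nu_n\to\nu$ weakly, then $\pi_n\to\pi_*$ weakly. If the marginals converge
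in total variation, then $\pi_n\to\pi_*$ in total variation.
\end{corollary}

Both results are proved in Appendix~\ref{se:omitted}. The total variation
statement appears in~\cite{NW} under~\eqref{eq:L1} and the conditions
$\mu\ll\mu_n$, $\nu\ll\nu_n$.

\section{Convergence of Sinkhorn's Algorithm}\label{se:sink}

Starting from $\varphi_0=0$, Sinkhorn's algorithm for $(\mu,\nu)$ computes
\begin{align*}
  \psi_j(y)&=-\log\int e^{\varphi_j(x)-c(x,y)}\,\mu(dx),\\
  \varphi_{j+1}(x)&=-\log\int e^{\psi_j(y)-c(x,y)}\,\nu(dy)
\end{align*}
for $j\ge0$. Its iterates are the probability measures
\[
  \pi_{2j}=e^{\varphi_j\oplus\psi_j-c}\,(\mu\otimes\nu),\qquad
  \pi_{2j+1}=e^{\varphi_{j+1}\oplus\psi_j-c}\,(\mu\otimes\nu).
\]
We quote one standard fact \cite[Section~6]{Nutz}: if $\cC(\mu,\nu)<\infty$,
the marginals $\mu_n,\nu_n$ of $\pi_n$ are equivalent to $\mu,\nu$ and
converge to them in total variation. As in~\cite{NW}, this turns the
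convergence of $\pi_n$ into a question of stability. The corresponding result
there assumes $e^{\beta c}\in L^1(\mu\otimes\nu)$ for some $\beta>0$, which is
not needed here.

\begin{corollary}\label{co:sink}
If $\cC(\mu,\nu)<\infty$, the Sinkhorn iterates converge to $\pi_*$ in total
variation.
\end{corollary}

\begin{proof}
Write $\pi_n=e^{\varphi\oplus\psi-c}(\mu\otimes\nu)$. Then
$f_n:=\varphi-\log\frac{d\mu_n}{d\mu}$ and
$g_n:=\psi-\log\frac{d\nu_n}{d\nu}$ solve the Schr\"odinger system for
$(\mu_n,\nu_n)$ with coupling $\pi_n$, so Corollary~\ref{co:TV} applies.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

We use the following textbook facts about Borel probability measures on Polish
spaces; see \cite[Sections~1, 2 and~5]{Billingsley} for weak convergence.
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=2pt,topsep=4pt]
\item\label{it:prok} A sequence is weakly relatively compact if and only if it
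is tight (Prokhorov). On a finite product, it is tight if its marginals are.
\item\label{it:prod} Weak convergence is preserved by taking marginals and by
forming the product of two measures.
\item\label{it:port} If $P_n\to P$ weakly, then $\limsup_n P_n(A)\le P(A)$ for
closed sets~$A$, and $\liminf_n\int h\,dP_n\ge\int h\,dP$ for continuous
functions $h$ that are bounded below (portmanteau).
\item\label{it:dense} Every real-valued Borel function is a limit in
probability of bounded continuous functions.
\end{enumerate}
Steps \ref{st:lift}--\ref{st:graph} establish the compactness result below,
and Steps \ref{st:identify}--\ref{st:values} deduce the theorem from it.

\begin{proposition}\label{pr:compact}
Let $\mu_n\to\mu$ and $\nu_n\to\nu$ weakly, and let $(f_n,g_n)$ solve the
Schr\"odinger system for $(\mu_n,\nu_n)$, with coupling~$\pi_n$. Assume that
the sequences $(f_n)_\#\mu_n$ and $(g_n)_\#\nu_n$ are tight. Then there is a
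solution $(f,g)$ for $(\mu,\nu)$, with coupling~$\pi$, such that along a
subsequence, \eqref{eq:graph} holds and $\pi_n\to\pi$ weakly.
\end{proposition}

\begin{step}[Lifting]\label{st:lift}
On the Polish space $(\X\times\R)\times(\Y\times\R)$, consider the continuous
function
\[
  \rho(x,s,y,t):=e^{s+t-c(x,y)}.
\]
Set $\bar\mu_n:=(\id,f_n)_\#\mu_n$ and $\bar\nu_n:=(\id,g_n)_\#\nu_n$, and let
$\bar\pi_n\in\Pi(\bar\mu_n,\bar\nu_n)$ be the image of $\pi_n$ under
$T_n(x,y):=(x,f_n(x),y,g_n(y))$. The map $T_n$ sends $\mu_n\otimes\nu_n$ to
$\bar\mu_n\otimes\bar\nu_n$, and the density of $\pi_n$ is $\rho\circ T_n$.
Therefore
\begin{equation}\label{eq:lift}
  \bar\pi_n=\rho\,(\bar\mu_n\otimes\bar\nu_n).
\end{equation}
The four marginals of $\bar\pi_n$ are $\mu_n$, $(f_n)_\#\mu_n$, $\nu_n$ and
$(g_n)_\#\nu_n$, all of which are tight. By \ref{it:prok} and~\ref{it:prod},
we may pass to a subsequence along which
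\[
  \bar\mu_n\to\bar\mu,\qquad \bar\nu_n\to\bar\nu,\qquad
  \bar\pi_n\to\bar\pi\in\Pi(\bar\mu,\bar\nu),\qquad
  \bar\mu_n\otimes\bar\nu_n\to\bar\mu\otimes\bar\nu.
\]
The $x$-marginal of $\bar\mu$ is $\mu$ and the $y$-marginal of $\bar\nu$
is~$\nu$.
\end{step}

\begin{step}[The density persists]\label{st:limit}
For bounded continuous $\phi$, \eqref{eq:lift} gives
\[
  \int\frac{\phi}{1+\rho}\,d\bar\pi_n
  =\int\frac{\phi\rho}{1+\rho}\,d(\bar\mu_n\otimes\bar\nu_n).
\]
Both integrands are bounded and continuous, so the identity holds in the
limit. Hence the finite measures $\frac{1}{1+\rho}\,\bar\pi$ and
$\frac{\rho}{1+\rho}\,(\bar\mu\otimes\bar\nu)$ coincide. Multiplying by
$1+\rho$, we obtain
\begin{equation}\label{eq:liftLimit}
  \bar\pi=\rho\,(\bar\mu\otimes\bar\nu).
\end{equation}
\end{step}

\begin{step}[The limits live on graphs]\label{st:graph}
Define the Borel function
\[
  I(x):=\int e^{t-c(x,y)}\,\bar\nu(dy,dt)\in(0,\infty].
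\]
By~\eqref{eq:liftLimit} and Tonelli's theorem, the $(x,s)$-marginal of
$\bar\pi$ is $e^{s}I(x)\,\bar\mu(dx,ds)$. This marginal is also $\bar\mu$, so
$e^sI(x)=1$ for $\bar\mu$-a.e.\ $(x,s)$. Put $f:=-\log I$ where $I<\infty$ and
$f:=0$ elsewhere. Then $s=f(x)$ holds $\bar\mu$-a.s., which means that
$\bar\mu=(\id,f)_\#\mu$. By symmetry, $\bar\nu=(\id,g)_\#\nu$ for a Borel
function $g:\Y\to\R$. This proves~\eqref{eq:graph} along the subsequence.

In view of~\eqref{eq:liftLimit}, the $(x,y)$-marginal of $\bar\pi$ is now
$\pi:=e^{f\oplus g-c}(\mu\otimes\nu)$. Thus $\pi\in\Pi(\mu,\nu)$ and
$\pi_n\to\pi$, and Proposition~\ref{pr:compact} is proved.
\end{step}

From here on we work under the assumptions of Theorem~\ref{th:main}.

\begin{step}[Identification of the limit]\label{st:identify}
By~\eqref{eq:L1} and Lemma~\ref{le:verify}, the potentials $f_n,g_n$ are
integrable and $\int f_n\,d\mu_n+\int g_n\,d\nu_n\ge0$. As $|r|=2r^+-r$, it
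follows that
\begin{equation}\label{eq:absBound}
  \sup_n\Big(\int|f_n|\,d\mu_n+\int|g_n|\,d\nu_n\Big)
  \le2\sup_n\Big(\int f_n^+\,d\mu_n+\int g_n^+\,d\nu_n\Big)<\infty.
\end{equation}
The laws of the potentials are therefore tight, and
Proposition~\ref{pr:compact} applies to every subsequence. Any resulting limit
$(f,g)$ is integrable, by~\eqref{eq:absBound} and~\ref{it:port}. So
Lemma~\ref{le:verify} shows that $\cC(\mu,\nu)<\infty$, that $\pi=\pi_*$, and
that $(f,g)$ are potentials. As $\pi_*$ does not depend on the subsequence,
(i) follows.

If $\alpha_n\to\alpha$, testing~\eqref{eq:graph} with $\arctan(s)$ gives
$\int\arctan(f)\,d\mu=\alpha$. Potentials are unique up to a shift
(Lemma~\ref{le:verify}), and $a\mapsto\int\arctan(f+a)\,d\mu$ is strictly
increasing, so this equation determines $(f,g)$ a.s. Hence~\eqref{eq:graph}
holds along the whole sequence.
\end{step}

\begin{step}[The approximating functions]\label{st:scheme}
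Fix $k$. By~\ref{it:dense}, there is a bounded continuous $F^k$ with
$\mu(|f-F^k|\ge\eps_k)<\eps_k$. The set $\{(x,s):|s-F^k(x)|\ge\eps_k\}$ is
closed, so \eqref{eq:graph} and~\ref{it:port} provide $N_k\in\N$ such that
\begin{equation}\label{eq:close}
  \mu_n\big(|f_n-F^k|\ge\eps_k\big)<\eps_k\qquad\mbox{for all }n\ge N_k.
\end{equation}
For $n\ge N_k$, set $F_n^k:=F^k$. For $n<N_k$, use~\ref{it:dense} to choose a
bounded continuous $F_n^k$ with $\mu_n(|f_n-F_n^k|\ge\eps_k)<\eps_k$. Then
\eqref{eq:scheme1}--\eqref{eq:scheme3} hold. The same construction on $\Y$
completes the proof of~(ii).
\end{step}

\begin{step}[The values]\label{st:values}
Let~\eqref{eq:UI} hold. Since $\cC(\mu,\nu)$ does not depend on the choice of
a subsequence, we may assume that $\alpha_n\to\alpha$, and then
\eqref{eq:graph} holds. For $C>0$ we have
$f_n\le f_n\wedge C+f_n\1_{f_n>C}$. Applying~\ref{it:port} to $-(s\wedge C)$
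and letting $C\to\infty$, we obtain from~\eqref{eq:UI} the first of the two
symmetric inequalities
\begin{equation}\label{eq:usc}
  \limsup_n\int f_n\,d\mu_n\le\int f\,d\mu,\qquad
  \limsup_n\int g_n\,d\nu_n\le\int g\,d\nu.
\end{equation}
On the other hand, $h:=(s+t)\rho$ is continuous, and $h\ge-1/e$ because
$c\ge0$. With the notation of Step~\ref{st:lift},
\[
  \int f_n\,d\mu_n+\int g_n\,d\nu_n=\int f_n\oplus g_n\,d\pi_n
  =\int h\,d(\bar\mu_n\otimes\bar\nu_n),
\]
and the same identity holds for the limit. Thus \ref{it:prod}
and~\ref{it:port} yield
\[
  \liminf_n\Big(\int f_n\,d\mu_n+\int g_n\,d\nu_n\Big)
  \ge\int f\,d\mu+\int g\,d\nu.
\]
Together with~\eqref{eq:usc}, this proves~\eqref{eq:means}. Adding the two
limits and using Lemma~\ref{le:verify}, we conclude that
$\cC(\mu_n,\nu_n)\to\cC(\mu,\nu)$. \qed
\end{step}

\appendix

\section{Background on Entropic Optimal Transport}\label{se:background}

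The verification lemma below is classical; see \cite{Csiszar} and
\cite[Section~4]{Nutz}. We include the argument to keep the proof of
Theorem~\ref{th:main} self-contained.

\begin{lemma}\label{le:verify}
Let $(f,g)$ solve the Schr\"odinger system for $(\mu,\nu)$, with
coupling~$\pi$, and let $f^+\in L^1(\mu)$ and $g^+\in L^1(\nu)$. Then $f,g$
are integrable,
\[
  0\le\cC(\mu,\nu)=\int f\,d\mu+\int g\,d\nu<\infty,
\]
and $\pi$ is the unique minimizer of~\eqref{eq:EOT}. Any pair of potentials
for $(\mu,\nu)$ is a.s.\ equal to $(f+a,g-a)$ for some $a\in\R$.
\end{lemma}

\begin{proof}
Let $P=\mu\otimes\nu$. As $c\ge0$ and $r^-e^r\le1/e$, we have
$\int(f\oplus g)^-\,d\pi\le1/e$. Integrating
$f^-\oplus g^-\le f^+\oplus g^++(f\oplus g)^-$ against $\pi$ shows that $f,g$
are integrable. Let $\gamma\in\Pi(\mu,\nu)$ with $\gamma\ll P$. Since
$\pi\sim P$,
\[
  c+\log\frac{d\gamma}{dP}=f\oplus g+\log\frac{d\gamma}{d\pi}
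  \qquad\gamma\mbox{-a.s.}
\]
Each of the four terms has a $\gamma$-integrable negative part (for the
logarithms, because $u\log u\ge-1/e$). Hence
\[
  \int c\,d\gamma+H(\gamma|P)=\int f\,d\mu+\int g\,d\nu+H(\gamma|\pi).
\]
If $\gamma\not\ll P$, both sides are infinite. Relative entropy is nonnegative
and vanishes only when its arguments agree, which gives the claims about the
value and the minimizer. Finally, any potentials $(f',g')$ satisfy
$f'(x)-f(x)=g(y)-g'(y)$ $P$-a.s., and by Fubini's theorem both sides are a.s.\
constant.
\end{proof}

The next result is \cite[Theorem~4.2]{Nutz}. It is used for
Corollaries~\ref{co:TV} and~\ref{co:sink}, but not in Section~\ref{se:proof}.

\begin{proposition}\label{pr:structure}
If $\cC(\mu,\nu)<\infty$, then \eqref{eq:EOT} has a unique minimizer~$\pi_*$,
the Schr\"odinger system for $(\mu,\nu)$ has a solution, and the coupling
associated with any solution is~$\pi_*$.
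\end{proposition}

\section{Omitted Proofs}\label{se:omitted}

\begin{proof}[Proof of Lemma~\ref{le:tight}]
Let $\pi_n$ be the coupling associated with $(f_n,g_n)$. As $c\ge0$, we have
$\pi_n(f_n\le a,\,g_n\le b)\le e^{a+b}$ for $a,b\in\R$, and so
\begin{equation}\label{eq:tails}
\begin{split}
  \mu_n(f_n\le a)&\le\nu_n(g_n>b)+e^{a+b},\\
  \nu_n(g_n\le b)&\le\mu_n(f_n>a)+e^{a+b}.
\end{split}
\end{equation}
The choice $(a,b)=(0,-2)$ yields $\nu_n(g_n>-2)\ge\frac12-e^{-2}>\frac13$. We
also have $\mu_n(f_n>-2)\ge\frac12$. Given $\delta\in(0,\frac16)$, choose
compact sets $K,L$ with $\mu_n(K^c)\le\delta$ and $\nu_n(L^c)\le\delta$ for
all~$n$, and let $M=\max_{K\times L}c$. Then
\[
  1\ge\pi_n\big((K\cap\{f_n>r\})\times(L\cap\{g_n>-2\})\big)
  \ge\tfrac16\,e^{r-2-M}\,\mu_n(K\cap\{f_n>r\}).
\]
Thus $\mu_n(f_n>r)\le\delta+6e^{M+2-r}$, and symmetrically the same bound
holds for $\nu_n(g_n>r)$. As $\delta$ was arbitrary, the upper tails vanish
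uniformly in $n$ as $r\to\infty$. So do the lower tails, by~\eqref{eq:tails}
with $(a,b)=(-2r,r)$ and $(a,b)=(r,-2r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:TV}]
Shifting $(f_n,g_n)$ does not change $\pi_n$, so we may assume that $0$ is a
median of~$f_n$. By Lemma~\ref{le:tight} and Propositions~\ref{pr:compact}
and~\ref{pr:structure}, every subsequence has a further subsequence along
which $\pi_n\to\pi_*$ weakly and~\eqref{eq:graph} holds for some potentials
$(f,g)$ of $(\mu,\nu)$. This gives the first claim, and it suffices to prove
the second along such a subsequence.

Let the marginals converge in total variation, and let $\eps>0$. As
in~\eqref{eq:close}, there is a function $F$ with $\mu(|f-F|\ge\eps)<\eps$ and
$\mu_n(|f_n-F|\ge\eps)<\eps$ for large~$n$. Hence
$\limsup_n\mu(|f_n-f|\ge2\eps)\le2\eps$. It follows that $f_n\to f$ in
$\mu$-probability, and likewise $g_n\to g$ in $\nu$-probability. Moreover, the
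densities $u_n:=d(\mu_n\wedge\mu)/d\mu$ and $v_n:=d(\nu_n\wedge\nu)/d\nu$ tend
to $1$ in $L^1(\mu)$ and $L^1(\nu)$, respectively. Therefore
\[
  p_n:=e^{f_n\oplus g_n-c}\,u_n(x)v_n(y)\;\to\;p:=e^{f\oplus g-c}
  \qquad\mbox{in $\mu\otimes\nu$-probability}.
\]
Since $\pi_n\ge p_n\,(\mu\otimes\nu)$ and $\pi_*=p\,(\mu\otimes\nu)$,
dominated convergence gives
\[
  \sup_{S\ \mathrm{Borel}}\big(\pi_*(S)-\pi_n(S)\big)
  \le\int(p-p_n)^+\,d(\mu\otimes\nu)\to0.
\]
For probability measures, this is convergence in total variation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball}
J.~M. Ball.
A version of the fundamental theorem for Young measures.
In \emph{PDEs and Continuum Models of Phase Transitions}, Lecture Notes in
Phys.\ 344, pages 207--215. Springer, 1989.

\bibitem{Billingsley}
P.~Billingsley.
\emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

\bibitem{CL}
G.~Carlier and M.~Laborde.
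A differential approach to the multi-marginal Schr\"odinger system.
\emph{SIAM J. Math. Anal.}, 52:709--717, 2020.

\bibitem{CCGT}
A.~Chiarini, G.~Conforti, G.~Greco, and L.~Tamanini.
Gradient estimates for the Schr\"odinger potentials: convergence to the
Brenier map and quantitative stability. arXiv:2207.14262, 2022.

\bibitem{Csiszar}
I.~Csisz\'ar.
$I$-divergence geometry of probability distributions and minimization
problems. \emph{Ann. Probab.}, 3:146--158, 1975.

\bibitem{DLP}
D.~Duan, H.~Lyu, and W.~Powell.
Scaling limit of Sinkhorn-rescaled random matrices via stability of static
Schr\"odinger bridges. arXiv:2604.23461, 2026.

\bibitem{EN}
S.~Eckstein and M.~Nutz.
Quantitative stability of regularized optimal transport and convergence of
Sinkhorn's algorithm. \emph{SIAM J. Math. Anal.}, 54:5922--5948, 2022.

\bibitem{GTS}
N.~Garc\'ia Trillos and D.~Slep\v{c}ev.
Continuum limit of total variation on point clouds.
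\emph{Arch. Ration. Mech. Anal.}, 220:193--241, 2016.

\bibitem{GN}
P.~Ghosal and M.~Nutz.
On the convergence rate of Sinkhorn's algorithm.
\emph{Math. Oper. Res.}, 2025. doi:10.1287/moor.2024.0427.

\bibitem{GNB}
P.~Ghosal, M.~Nutz, and E.~Bernton.
Stability of entropic optimal transport and Schr\"odinger bridges.
\emph{J. Funct. Anal.}, 283:109622, 2022.

\bibitem{Leonard}
C.~L\'eonard.
A survey of the Schr\"odinger problem and some of its connections with optimal
transport. \emph{Discrete Contin. Dyn. Syst.}, 34:1533--1574, 2014.

\bibitem{Mikami}
T.~Mikami.
Regularity of Schr\"odinger's functional equation in the weak topology and
moment measures. arXiv:1812.10908, 2018.

\bibitem{Nutz}
M.~Nutz.
\emph{Introduction to Entropic Optimal Transport}.
Lecture notes, Columbia University, 2021; revised 2022.

\bibitem{NW}
M.~Nutz and J.~Wiesel.
Stability of Schr\"odinger potentials and convergence of Sinkhorn's algorithm.
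\emph{Ann. Probab.}, 51:699--722, 2023. Numbering refers to arXiv:2201.10059.

\bibitem{PeyreCuturi}
G.~Peyr\'e and M.~Cuturi.
Computational optimal transport.
\emph{Found. Trends Mach. Learn.}, 11:355--607, 2019.

\end{thebibliography}

\end{document}
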